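\documentclass[twoside,11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pt}{\partial_t}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Large solutions of the Euler--Poisson system in all dimensions]
{A short proof of the global relaxation limit for the Euler--Poisson
system with large data in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Euler--Poisson system; large data; global classical solutions;
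relaxation limit; drift--diffusion system}
\subjclass[2020]{35Q35, 76N10, 35B25, 35B40}

\begin{abstract}
Peng, Shou and Xu proved that the damped isothermal Euler--Poisson system in
$\R^d$, $d\le5$, has global smooth solutions for large data away from vacuum
when the relaxation time $\eps$ is small, and that the rescaled solutions
approach those of the drift--diffusion system at the rate $\eps e^{-\lambda t}$.
We give a short proof of both results. Once the limiting solution is known,
global existence, exponential decay and convergence of the density follow
together from two $H^m$ estimates: a Riccati inequality for the energy, and an
estimate for the difference of the two electric fields. The proof works in
every dimension, and it replaces a double exponential in the smallness
condition on $\eps$ by a single one.
\end{abstract}

\maketitle

\section{Introduction}

The Euler--Poisson system describes a gas of electrons moving through a fixed
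background of ions, in the electric field that the two create together. With
a friction term accounting for collisions, it is a basic hydrodynamic model
for semiconductors \cite{MRS}. We study its isothermal version in $\R^d$:
\begin{equation}\label{EP}
\left\{
\begin{aligned}
&\pt\rho+\dive q=0,\\
&\pt q+\dive\Big(\frac{q\otimes q}{\rho}\Big)+a^2\nabla\rho
   =-\rho\nabla\phi-\frac q\eps,\\
&-\Delta\phi=\rho-1,\\
&(\rho,q)|_{t=0}=(\rho_0,q_0).
\end{aligned}\right.
\end{equation}
The unknowns are the density $\rho>0$, the momentum $q\in\R^d$ and the
potential $\phi$. The parameters are the sound speed $a>0$ and the relaxation
time $\eps\in(0,1]$. Two groups of earlier results are relevant here.

\medskip\noindent
\textbf{Well-posedness.}
Local smooth solutions come from the theory of symmetric hyperbolic systems
\cite{Kato,Majda}, and they are global for data near equilibrium
\cite{Ali,HMW}. For the damped isothermal Euler equations, Peng \cite{Peng24}
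showed that large data also give global smooth solutions if $\eps$ is small.
Choi, Tang and Zou \cite{CTZ} added an exterior potential. The self-consistent
potential was then treated by Choi and Jung \cite{CJ} on the torus
$\mathbb T^d$ with $2\le d\le4$, and by Peng, Shou and Xu \cite{PSX} in $\R^d$
with $1\le d\le5$.

\medskip\noindent
\textbf{Relaxation limit.}
In the slow variables
\begin{equation}\label{scaling}
(\rho^\eps,q^\eps,\phi^\eps)(t,x)
:=\Big(\rho,\frac q\eps,\phi\Big)\Big(\frac t\eps,x\Big),
\end{equation}
the mass and Poisson equations are unchanged, and the momentum equation reads
\begin{equation}\label{mom}
\eps^2\pt q^\eps+\eps^2\dive\Big(\frac{q^\eps\otimes q^\eps}{\rho^\eps}\Big)
+q^\eps=-a^2\nabla\rho^\eps-\rho^\eps\nabla\phi^\eps,
\qquad q^\eps|_{t=0}=\frac{q_0}{\eps}.
\end{equation}
Dropping the terms with a factor $\eps^2$ gives the \emph{drift--diffusion system}
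\begin{equation}\label{DD}
\left\{
\begin{aligned}
&\pt\rho^*+\dive q^*=0,\qquad q^*=-a^2\nabla\rho^*-\rho^*\nabla\phi^*,\\
&-\Delta\phi^*=\rho^*-1,\qquad \rho^*|_{t=0}=\rho_0.
\end{aligned}\right.
\end{equation}
This limit was justified by Marcati and Natalini \cite{MN} for weak solutions
in one dimension, and by Yong \cite{Yong} for smooth solutions on finite time
intervals. For small data it holds globally in time \cite{Xu,Peng15}, and Li,
Peng and Zhao \cite{LPZ} obtained rates in the periodic case. Rates for
ill-prepared small data were proved in \cite{CBPS} for the Euler and
Euler--Maxwell systems. For \eqref{EP} with large ill-prepared data they are
due to \cite{CJ,PSX}.

\medskip\noindent
\textbf{Our contributions.}
We give a short proof of the two main results of \cite{PSX}, Theorems 1.1 and
1.2 there, without any restriction on the dimension. Throughout, $d\ge1$ and
the integer $m>\frac d2+1$ are fixed, and $H^m=H^m(\R^d)$. Set
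\[
\nabla\phi_0:=\nabla(-\Delta)^{-1}(\rho_0-1),\qquad
E_0:=\|\rho_0-1\|_{H^m}+\|q_0\|_{H^m}+\|\nabla\phi_0\|_{L^2}.
\]

\begin{theorem}\label{thm1}
Suppose that, for some constants $0<\rho_1\le\rho_2$,
\begin{equation}\label{data}
(\rho_0-1,q_0)\in H^m,\qquad \nabla\phi_0\in L^2,\qquad
\rho_1\le\rho_0\le\rho_2 .
\end{equation}
There are positive constants $\delta_0,\lambda_0,C_0$, depending only on
$d,m,a,\rho_1,\rho_2$ and $E_0$, with the following property. If
$\eps\in(0,1]$ and $E_0\eps\le\delta_0$, then \eqref{EP} has a unique global
classical solution with
\[
(\rho-1,q)\in C(\R_+;H^m)\cap L^2(\R_+;H^m),\qquad
\nabla\phi\in C(\R_+;L^2)\cap L^2(\R_+;L^2).
\]
It satisfies
\begin{equation}\label{bounds}
0<\rho_1-C_0E_0\eps\le\rho\le\rho_2+C_0E_0\eps
\qquad\text{on }\R_+\times\R^d
\end{equation}
and
\begin{equation}\label{decay}
\begin{aligned}
&\sup_{t\ge0}e^{\lambda_0\eps t}
 \big(\|\rho-1\|_{H^m}^2+\|q\|_{H^m}^2+\|\nabla\phi\|_{L^2}^2\big)\\
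&\quad+\int_0^\infty e^{\lambda_0\eps t}
 \Big(\eps\|\rho-1\|_{H^m}^2+\frac1\eps\|q\|_{H^m}^2
 +\eps\|\nabla\phi\|_{L^2}^2\Big)\,dt\le C_0E_0^2 .
\end{aligned}
\end{equation}
The numbers $C_0$, $1/\lambda_0$ and $1/\delta_0$ are at most
$\exp\big(C(1+E_0)^{2m+6}\big)$, where $C=C(d,m,a,\rho_1,\rho_2)$.
\end{theorem}

\begin{remark}
Theorem \ref{thm1} compares with \cite{PSX} as follows.
\begin{itemize}
\item It covers the same two regimes: arbitrary $E_0$ with small $\eps$, and
small $E_0$ with arbitrary $\eps\in(0,1]$.
\item The assumption $d\le5$ is removed. Whether this is possible was left
open in \cite[Remark 1.1]{PSX}.
\item The condition $\exp(C(1+E_0)^{2m+6})E_0\eps\le1$ suffices, whereas
\cite{PSX} requires $\exp(Ce^{CE_0^2})E_0\eps$ to be small.
\end{itemize}
\end{remark}

The second result is the error estimate. The data need not be well prepared,
so the momentum has an initial layer. As in \cite{PSX}, we describe it by
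\begin{equation}\label{layers}
q_L^\eps:=e^{-t/\eps^2}\frac{q_0}{\eps},\qquad
Z_L^\eps:=e^{-t/\eps^2}\Big(\frac{q_0}{\eps}+a^2\nabla\rho_0
+\rho_0\nabla\phi_0\Big).
\end{equation}

\begin{theorem}\label{thm2}
Under the assumptions of Theorem \ref{thm1}, define
$(\rho^\eps,q^\eps,\phi^\eps)$ by \eqref{scaling}, and let
$(\rho^*,q^*,\phi^*)$ be the global solution of \eqref{DD} (see Theorem
\ref{thmDD}). Then
\begin{equation}\label{error}
\begin{aligned}
&\sup_{t\ge0}e^{\lambda_0t}\big(\|\rho^\eps-\rho^*\|_{H^{m-1}}^2
   +\|\nabla(\phi^\eps-\phi^*)\|_{L^2}^2\big)\\
&+\int_0^\infty e^{\lambda_0t}\big(\|\rho^\eps-\rho^*\|_{H^m}^2
   +\|\nabla(\phi^\eps-\phi^*)\|_{L^2}^2
   +\|q^\eps-q^*-q_L^\eps\|_{H^{m-1}}^2\big)\,dt\\
&+\int_0^\infty e^{\lambda_0t}
 \|q^\eps+a^2\nabla\rho^\eps+\rho^\eps\nabla\phi^\eps-Z_L^\eps\|_{H^{m-1}}^2\,dt
 \le C_1E_0^2\eps^2,
\end{aligned}
\end{equation}
where $C_1$ obeys the same bound as $C_0$. In particular, as $\eps\to0$,
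\begin{alignat*}{2}
\rho^\eps&\to\rho^*&\quad&\text{in }C(\R_+;H^{m-1})\cap L^2(\R_+;H^m),\\
\nabla\phi^\eps&\to\nabla\phi^*&&\text{in }C(\R_+;L^2)\cap L^2(\R_+;L^2),\\
\big(q^\eps,\ q^\eps+a^2\nabla\rho^\eps+\rho^\eps\nabla\phi^\eps\big)
&\to(q^*,0)&&\text{in }L^2(1,\infty;H^{m-1}).
\end{alignat*}
\end{theorem}

Here is the idea of the proof. In the slow variables, let
$u=q^\eps/\rho^\eps$ and
\[
Y=\|a\ln\rho^\eps\|_{H^m}^2+\eps^2\|u\|_{H^m}^2+\|\nabla\phi^\eps\|_{H^m}^2 .
\]
While the density stays between two positive constants, the plain $H^m$
energy estimate gives the Riccati inequality
\[
Y'+\|u\|_{H^m}^2\le CY^2 ,
\]
uniformly in $\eps$. Thus $\sup Y$ and $\int\|u\|_{H^m}^2dt$ are controlled
by $\int Y\,dt$, and this integral only has to be bounded, not small. We do
not look for such a bound within the hyperbolic system. The drift--diffusion
solution decays exponentially, so $\int Y\,dt$ is bounded as long as the error
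$\nabla\phi^\eps-\nabla\phi^*$ in $L^2_tH^{m+1}$ and $\eps u$ in $L^2_tH^m$
have norm at most $1$. Conversely, one $H^m$ estimate shows that both norms
are $\mathcal O(E_0\eps)$ when the energy is controlled. The same estimate
keeps $\rho^\eps$ uniformly close to $\rho^*$. We can therefore run a
continuity argument on the error alone. An exponential weight is carried
along, so decay requires no further work.

In \cite{PSX}, the dissipation of the density is derived from the hyperbolic
system, and the error estimate enters the existence proof only through the
pointwise bounds. That route takes an entropy estimate, an $H^{m-1}$ estimate,
a hierarchy of dissipation estimates and an estimate of the defect in Darcy's
law \cite[Lemmas 4.1--4.3 and 5.2]{PSX}, followed by a Lyapunov functional for
the decay. The proof in \cite{CJ} likewise uses the free energy, an induction
on the order of derivatives for the density, and a separate argument for the
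decay. None of these steps is needed below.

Several ingredients are borrowed. Bounding the density by comparison with the
parabolic limit is the idea of Peng \cite{Peng24}, also used in
\cite{CTZ,CJ,PSX}. The maximum principle for \eqref{DD} appears in
\cite{CJ,PSX}. The logarithmic variable and the evolution equation for the
field are standard devices. Testing the momentum equation against the error
in the field is the stream function technique; see \cite{JR,LPZ,CBPS}. The
cross term that it produces is of the type used in \cite{SK}, and a related
correction by the momentum is made in the comparison argument of \cite{CJ}.
What we add is the way the bootstrap is closed, and a dimension-free estimate
for \eqref{DD}. The only results used without proof are classical calculus
inequalities and local existence theory.

Section \ref{s:pre} fixes notation and expresses the equations through the
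electric field. Section \ref{s:DD} solves \eqref{DD}. The energy estimate and
the error estimate occupy Sections \ref{s:energy} and \ref{s:error}. Theorems
\ref{thm1} and \ref{thm2} are deduced in Sections \ref{s:thm1} and
\ref{s:thm2}.

\section{Preliminaries}\label{s:pre}

Assume \eqref{data} from now on. Since $\rho_0\to1$ at infinity,
$\rho_1\le1\le\rho_2$. Put
\[
M:=1+E_0,\qquad \mu:=\tfrac12\min\{a^2,\rho_1\}\le\tfrac12 .
\]
The letter $C$ stands for positive constants depending only on
$d,m,a,\rho_1,\rho_2$, and $K$ for constants of the form $\exp(CM^{2m+6})$.
Both may change from line to line. In particular, $K$ absorbs fixed powers
of $M$.

We write $\|\cdot\|_s$ and $\langle\cdot,\cdot\rangle_s$ for the norm and inner
product of $H^s$ defined by the Fourier weight $(1+|\xi|^2)^s$. Thus
$\|f\|_{s+1}^2=\|f\|_s^2+\|\nabla f\|_s^2$, and
$\langle f,g\rangle_m=\sum_{|\alpha|\le m}c_\alpha
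\langle\partial^\alpha f,\partial^\alpha g\rangle_0$ with constants
$c_\alpha>0$. The pairing $\langle\cdot,\cdot\rangle_s$ extends to
$H^{s-1}\times H^{s+1}$, and for all $\theta>0$,
\begin{equation}\label{dual}
|\langle f,g\rangle_s|\le\|f\|_{s-1}\|g\|_{s+1},\qquad
\|f\|_{m+1}\le\theta\|f\|_{m+2}+\theta^{-m-1}\|f\|_0 .
\end{equation}
The next lemma is classical; see \cite[Chapter 2]{Majda} or
\cite[Chapter 13]{Taylor}.

\begin{lemma}\label{l:moser}
We have $\|f\|_{L^\infty}\le C\|f\|_{m-1}$ and
\begin{align}
\|fg\|_k&\le C\big(\|f\|_{L^\infty}\|g\|_k+\|f\|_k\|g\|_{L^\infty}\big),
 &&k=m-1,\ m,\label{prod}\\
\|[\partial^\alpha,u\cdot\nabla]f\|_0&\le C\|u\|_m\|f\|_m,
 &&|\alpha|\le m.\label{comm}
\end{align}
In particular, $H^{m-1}$ and $H^m$ are algebras. If $\Phi$ is smooth on a
compact interval $I\ni0$, $\Phi(0)=0$, and $f\in H^m$ has values in $I$, then
$\|\Phi(f)\|_m\le C_{\Phi,I}\|f\|_m$.
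\end{lemma}

Let $\Q=\nabla\Delta^{-1}\dive$ be the Fourier multiplier with symbol
$\xi\otimes\xi/|\xi|^2$. It is an orthogonal projection in every $H^s$, and
$\dive\Q=\dive$. We call $F$ a \emph{gradient field} if $\Q F=F$.

\begin{lemma}\label{l:grad}
A gradient field $F\in H^{m+1}$ satisfies $\Delta F=\nabla\dive F$ and
\begin{gather}
\|F\|_{k+1}\sim\|F\|_0+\|\dive F\|_k\qquad(0\le k\le m),\label{equiv}\\
\|F\|_{L^\infty}\le C\big(\|F\|_0+\|\dive F\|_{L^\infty}\big).\label{Finf}
\end{gather}
\end{lemma}

\begin{proof}
The first two claims hold because $\widehat F(\xi)$ is parallel to $\xi$. For
the third, write
\[
F=e^{\Delta}F-\int_0^1\nabla e^{\tau\Delta}\dive F\,d\tau .
\]
The heat kernel at time $1$ is in $L^2$, and its gradient at time $\tau$ has
$L^1$ norm $C\tau^{-1/2}$.
\end{proof}

We shall use the field $F=\nabla\phi$ as an unknown. The Poisson equation says
that $\rho=1-\dive F$. A divergence-free gradient field in $L^2$ vanishes, so
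for $F,q\in C([0,T];L^2)$,
\begin{equation}\label{ampere}
\pt\rho+\dive q=0\quad\Longleftrightarrow\quad\pt F=\Q q .
\end{equation}
The flux $-a^2\nabla\rho-\rho\nabla\phi$ in Darcy's law becomes
\[
J(F):=a^2\Delta F-F+F\dive F .
\]

\begin{lemma}\label{l:J}
Let $F,F^*\in H^{m+1}$, $D=F-F^*$ and $b=\|F\|_m+\|F^*\|_m$. Then
\begin{align}
\|J(F)-J(F^*)\|_{m-1}&\le C(1+b)\|D\|_{m+1},\label{Jlip}\\
\langle J(F)-J(F^*),D\rangle_m&\le-\mu\|D\|_{m+1}^2+Cb^2\|D\|_m^2.\label{Jmon}
\end{align}
\end{lemma}

\begin{proof}
We have $J(F)-J(F^*)=(a^2\Delta-1)D+(D\dive F+F^*\dive D)$. The last bracket
has norm at most $Cb\|D\|_m$ in the algebra $H^{m-1}$. This gives
\eqref{Jlip}. By \eqref{dual}, it also bounds the left side of \eqref{Jmon} by
$-2\mu\|D\|_{m+1}^2+Cb\|D\|_m\|D\|_{m+1}$, and Young's inequality concludes.
\end{proof}

\section{Global solutions of the drift--diffusion system}\label{s:DD}

By \eqref{ampere}, system \eqref{DD} is equivalent to the following problem for
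the gradient field $F^*=\nabla\phi^*$:
\begin{equation}\label{DDF}
\pt F^*=\Q q^*,\qquad q^*=J(F^*),\qquad F^*|_{t=0}=F_0:=\nabla\phi_0 .
\end{equation}
Here $\|F_0\|_{m+1}\le CE_0$ by \eqref{equiv}.

\begin{theorem}\label{thmDD}
Problem \eqref{DDF} has a unique solution $F^*\in C(\R_+;H^{m+1})$. The density
$\rho^*=1-\dive F^*$ satisfies $\rho_1\le\rho^*\le\rho_2$, and
\begin{equation}\label{DDest}
\sup_{t\ge0}e^{\mu t}\|F^*\|_{m+1}^2
+\int_0^\infty e^{\mu t}\big(\|F^*\|_{m+2}^2+\|q^*\|_m^2\big)\,dt
\le CM^{2m+4}E_0^2 .
\end{equation}
\end{theorem}

We drop the stars in this section. Equation \eqref{DDF} is the semilinear heat
equation $\pt F-a^2\Delta F=\Q(F\dive F-F)$. Its right side is Lipschitz on
bounded sets from $H^{k+1}$ to $H^k$ for each integer $k\ge m$, and
$e^{a^2t\Delta}$ maps $H^k$ to $H^{k+1}$ with norm at most $C(1+t^{-1/2})$.
The usual contraction argument \cite[Chapter 15, \S1]{Taylor} gives a unique
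maximal solution $F=\Q F\in C([0,T^*);H^{m+1})$. It is smooth for $t>0$, it
belongs to $L^2(0,T;H^{m+2})$ for $T<T^*$, and $T^*=\infty$ if $\|F\|_{m+1}$
stays bounded.

\begin{lemma}[Maximum principle]\label{l:max}
We have $\rho_1\le\rho\le\rho_2$ on $[0,T^*)\times\R^d$.
\end{lemma}

\begin{proof}
Taking the divergence of \eqref{DDF} gives
\begin{equation}\label{logistic}
\pt\rho-a^2\Delta\rho-F\cdot\nabla\rho=\rho(1-\rho).
\end{equation}
Let $T<T^*$. Since $\rho-1\in C([0,T];H^m)$, we have $\rho\to1$ as
$|x|\to\infty$, uniformly on $[0,T]$. If the supremum of $\rho$ on
$[0,T]\times\R^d$ exceeds $\rho_2\ge1$, it is attained at a point with $t>0$.
There the left side of \eqref{logistic} is nonnegative and the right side is
negative, which is impossible.

Suppose the infimum is less than $\rho_1\le1$. It depends continuously on $T$,
so after decreasing $T$ it lies in $(0,\rho_1)$. It is attained at a point with
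$t>0$, where the left side is nonpositive and the right side is positive. This
is again impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmDD}]
Since $J(F)=a^2\Delta F-\rho F$, Lemma \ref{l:max} gives
\[
\frac12\frac{d}{dt}\|F\|_0^2=\langle J(F),F\rangle_0\le-\rho_1\|F\|_0^2,
\qquad\text{so}\qquad \|F(t)\|_0\le e^{-\rho_1t}E_0 .
\]
It also gives $\|\dive F\|_{L^\infty}\le C$. Hence $\|F\|_{L^\infty}\le CM$ by
\eqref{Finf}, whatever the dimension.

Write $q=a^2(\Delta-1)F+N$ with $N=(a^2-1)F+F\dive F$. By \eqref{prod} and the
interpolation inequality in \eqref{dual},
\begin{equation}\label{N}
\|N\|_m\le CM\|F\|_{m+1}\le\frac{a^2}{4}\|F\|_{m+2}+CM^{m+2}e^{-\rho_1t}E_0 .
\end{equation}
Therefore
\begin{align*}
\frac{d}{dt}\|F\|_{m+1}^2=2\langle q,F\rangle_{m+1}
&\le-2a^2\|F\|_{m+2}^2+2\|N\|_m\|F\|_{m+2}\\
&\le-a^2\|F\|_{m+2}^2+CM^{2m+4}e^{-2\rho_1t}E_0^2 .
\end{align*}
Multiply by $e^{\mu t}$ and integrate, recalling that
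$2\mu=\min\{a^2,\rho_1\}$. This gives the bounds on $F$ in \eqref{DDest} up to
time $T^*$, so $T^*=\infty$. The bound on $q$ follows from
$\|q\|_m\le a^2\|F\|_{m+2}+\|N\|_m$ and \eqref{N}.
\end{proof}

\section{A priori estimate for the Euler--Poisson system}\label{s:energy}

From now on we work in the slow variables \eqref{scaling} and omit the
superscript $\eps$. In terms of $n=a\ln\rho$, $u=q/\rho$ and $F=\nabla\phi$,
the equations are
\begin{equation}\label{sym}
\left\{
\begin{aligned}
&\pt n+u\cdot\nabla n+a\dive u=0,\\
&\eps^2(\pt u+u\cdot\nabla u)+a\nabla n+u+F=0,\\
&\pt F=\Q(\rho u),\qquad\rho=e^{n/a},
\end{aligned}\right.
\end{equation}
with $(n,\eps u,F)|_{t=0}=(a\ln\rho_0,q_0/\rho_0,F_0)\in H^m$.

For fixed $\eps$ this system is symmetric hyperbolic. Its only nonlocal term
has order zero, and is Lipschitz in both $L^2$ and $H^m$ on bounded subsets of
$H^m$. By the classical local theory \cite{Kato,Majda}, there is a unique
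maximal solution
\[
(n,u,F)\in C([0,T_\eps);H^m)\cap C^1([0,T_\eps);H^{m-1}),
\]
and $T_\eps=\infty$ if its $H^m$ norm stays bounded. The field $F$ remains a
gradient and $\pt(\rho+\dive F)=0$. So $\rho=1-\dive F$ for all times, and
$F\in C([0,T_\eps);H^{m+1})$. In view of \eqref{ampere}, system \eqref{sym} is
thus equivalent to the rescaled form of \eqref{EP}. This settles uniqueness in
Theorem \ref{thm1}.

Let $\lambda\in(0,\mu]$, to be chosen in Section \ref{s:thm1}. No constant $C$
or $K$ depends on $\lambda$, $\eps$ or $T$. For $T<T_\eps$, we measure the
error $D:=F-F^*$ by
\[
\cR(T):=\sup_{t\in[0,T]}e^{\lambda t}\|D\|_m^2
+\int_0^Te^{\lambda t}\big(\|D\|_{m+1}^2+\eps^2\|u\|_m^2\big)\,dt .
\]
The function $\cR$ is continuous and $\cR(0)=0$. Since $\rho-\rho^*=-\dive D$,
\begin{equation}\label{close}
|\rho-\rho^*|\le C\,\cR(T)^{1/2}\qquad\text{on }[0,T]\times\R^d .
\end{equation}
By Theorem \ref{thmDD}, we can therefore fix $\eta=\eta(d,m,\rho_1)\in(0,1]$
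such that
\begin{equation}\label{H}
\cR(T)\le\eta
\end{equation}
implies $\rho_1/2\le\rho\le2\rho_2$ on $[0,T]\times\R^d$. Condition \eqref{H}
is our only bootstrap assumption. Define
\[
Y:=\|n\|_m^2+\eps^2\|u\|_m^2+\|F\|_m^2,\qquad
\cX(T):=\sup_{t\in[0,T]}e^{\lambda t}Y+\int_0^Te^{\lambda t}\|u\|_m^2\,dt .
\]
Under \eqref{H}, Lemma \ref{l:moser} gives
$\|n\|_m\sim\|\rho-1\|_m=\|\dive F\|_m$, and so
\begin{equation}\label{Yequiv}
C^{-1}Y\le\|F\|_{m+1}^2+\eps^2\|u\|_m^2\le CY\qquad\text{on }[0,T].
\end{equation}
Writing $F=F^*+D$ and using \eqref{DDest}, we obtain the bound that replaces
all dissipation estimates for the density:
\begin{equation}\label{intY}
\int_0^Te^{\lambda t}Y\,dt\le C\big(M^{2m+4}E_0^2+\cR(T)\big)\le CM^{2m+6}.
\end{equation}

\begin{lemma}[Energy estimate]\label{l:energy}
If \eqref{H} holds, then
\begin{equation}\label{X}
\cX(T)\le K\big(E_0^2+\lambda\cR(T)\big).
\end{equation}
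Moreover, on $[0,T]$,
\begin{equation}\label{rough}
\|F\|_{m+1}+\|F^*\|_{m+1}+\eps\|u\|_m\le K,\qquad \|q\|_m\le K\|u\|_m .
\end{equation}
\end{lemma}

\begin{proof}
For $|\alpha|\le m$, apply $\partial^\alpha$ to the first two equations of
\eqref{sym} and test with $(\partial^\alpha n,\partial^\alpha u)$. The terms
$a\dive u$ and $a\nabla n$ cancel, leaving
\begin{align*}
&\frac12\frac{d}{dt}\big(\|\partial^\alpha n\|_0^2
 +\eps^2\|\partial^\alpha u\|_0^2\big)
 +\|\partial^\alpha u\|_0^2+\langle\partial^\alpha F,\partial^\alpha u\rangle_0\\
&\qquad=\frac12\int_{\R^d}\big(|\partial^\alpha n|^2
 +\eps^2|\partial^\alpha u|^2\big)\dive u\,dx\\
&\qquad\quad-\langle[\partial^\alpha,u\cdot\nabla]n,\partial^\alpha n\rangle_0
 -\eps^2\langle[\partial^\alpha,u\cdot\nabla]u,\partial^\alpha u\rangle_0 .
\end{align*}
For $|\alpha|=m$ this identity is justified by Friedrichs mollifiers, since $u$
is Lipschitz in $x$. By Lemma \ref{l:moser}, its right side is at most
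$C\|u\|_mY$. The third equation of \eqref{sym} and $\Q F=F$ give
\[
\frac12\frac{d}{dt}\|F\|_m^2-\langle F,u\rangle_m
=\langle F,(\rho-1)u\rangle_m\le C\|u\|_mY .
\]
Add to this the previous identities with the weights $c_\alpha$. The terms
$\langle F,u\rangle_m$ cancel, so $\frac12Y'+\|u\|_m^2\le C\|u\|_mY$. By Young's
inequality,
\begin{equation}\label{riccati}
Y'+\|u\|_m^2\le CY^2 .
\end{equation}
Hence
\[
(e^{\lambda t}Y)'+e^{\lambda t}\|u\|_m^2
\le CY\cdot e^{\lambda t}Y+\lambda e^{\lambda t}Y,
\]
and Gr\"onwall's inequality yields
\[
\cX(T)\le2\exp\Big(C\int_0^TY\,dt\Big)
\Big(Y(0)+\lambda\int_0^Te^{\lambda t}Y\,dt\Big).
\]
Lemma \ref{l:moser} gives $Y(0)\le CM^2E_0^2$, so \eqref{X} follows from
\eqref{intY}. In particular $Y\le K$. The first bound in \eqref{rough} now
follows from \eqref{Yequiv} and \eqref{DDest}, and the second from
$q=u-u\dive F$.
\end{proof}

\section{Error estimate for the electric field}\label{s:error}

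Subtracting \eqref{DDF} from \eqref{ampere} and \eqref{mom}, we find
\begin{equation}\label{Deq}
\pt D=\Q(q-q^*),\qquad \eps^2\pt q+q-q^*=S,\qquad D|_{t=0}=0,
\end{equation}
where
\[
S:=J(F)-J(F^*)-\eps^2\dive(q\otimes u).
\]
We test the second equation with $D$ and move the time derivative from $q$ to
$D$. No initial layer correction is needed, because $D$ vanishes at $t=0$.

\begin{lemma}[Error estimate]\label{l:error}
If \eqref{H} holds, then
\begin{equation}\label{R}
\cR(T)\le K\eps^2\big(E_0^2+\cX(T)\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $G:=\|D\|_m^2+2\eps^2\langle q,D\rangle_m$. Then $G(0)=0$, and by
\eqref{rough},
\begin{equation}\label{G}
\big|G-\|D\|_m^2\big|\le\tfrac12\|D\|_m^2+K\eps^4\|u\|_m^2 .
\end{equation}
On $[0,T]$ we have $q\in C_tH^m\cap C^1_tH^{m-1}$, $D\in C_tH^{m+1}$ and
$\pt D\in L^2_tH^m$. Mollifying in $x$ shows that $G$ is absolutely continuous
and obeys the product rule. By \eqref{Deq} and $\Q D=D$,
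\[
G'=2\langle S,D\rangle_m+2\eps^2\langle q,\Q(q-q^*)\rangle_m .
\]
The two terms carrying a factor $\eps^2$ are bounded by means of \eqref{dual}
and \eqref{rough}:
\begin{align*}
|\langle\dive(q\otimes u),D\rangle_m|
 &\le C\|q\|_m\|u\|_m\|D\|_{m+1}\le K\|u\|_m^2,\\
|\langle q,\Q(q-q^*)\rangle_m|&\le K\big(\|u\|_m^2+\|q^*\|_m^2\big).
\end{align*}
The remaining term is covered by \eqref{Jmon}, with $b=\|F\|_m+\|F^*\|_m$.
Also, \eqref{G} and $\lambda\le\mu$ imply
$\lambda G\le\frac32\mu\|D\|_{m+1}^2+K\eps^2\|u\|_m^2$. Altogether,
\[
G'+\lambda G+\frac\mu2\|D\|_{m+1}^2
\le Cb^2\|D\|_m^2+K\eps^2\big(\|u\|_m^2+\|q^*\|_m^2\big).
\]
Multiply by $e^{\lambda t}$ and integrate. We use \eqref{DDest} for $q^*$, and
we bound $G(t)$ from below by \eqref{G}, noting that
$\eps^4e^{\lambda t}\|u\|_m^2\le\eps^2\cX(T)$. For $t\le T$ this gives
\[
e^{\lambda t}\|D(t)\|_m^2+\mu\int_0^te^{\lambda\tau}\|D\|_{m+1}^2\,d\tau
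\le C\int_0^tb^2e^{\lambda\tau}\|D\|_m^2\,d\tau
+K\eps^2\big(E_0^2+\cX(T)\big).
\]
By \eqref{DDest} and \eqref{intY}, $\int_0^Tb^2\,dt\le CM^{2m+6}$. Gr\"onwall's
inequality therefore bounds the left side by $K\eps^2(E_0^2+\cX(T))$. The last
part of $\cR(T)$, namely $\eps^2\int_0^Te^{\lambda t}\|u\|_m^2\,dt$, is at most
$\eps^2\cX(T)$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{s:thm1}

\subsection{Bootstrap}
By Lemmas \ref{l:energy} and \ref{l:error}, there is a constant
$K_1=\exp(CM^{2m+6})$, independent of $\lambda\in(0,\mu]$, such that \eqref{H}
implies
\[
\cR(T)\le K_1\eps^2\big(E_0^2+\lambda\cR(T)\big).
\]
Choose $\lambda=\lambda_0:=\min\{\mu,1/(2K_1)\}$, and let $E_0\eps\le\delta_0$
with $\delta_0^2\le\eta/(4K_1)$. Since $\eps\le1$, the last term can be
absorbed, and so for every $T<T_\eps$,
\[
\cR(T)\le\eta\quad\Longrightarrow\quad\cR(T)\le2K_1E_0^2\eps^2\le\frac\eta2 .
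\]
As $\cR$ is continuous and $\cR(0)=0$, condition \eqref{H} holds for all
$T<T_\eps$. By Lemma \ref{l:energy}, $Y$ is bounded on $[0,T_\eps)$. Hence
$T_\eps=\infty$.

\subsection{Exponential stability and density bounds}
Letting $T\to\infty$ in the last display, in \eqref{X} and in \eqref{intY}, we
obtain
\begin{equation}\label{final}
\cR(\infty)\le KE_0^2\eps^2,\qquad
\cX(\infty)+\int_0^\infty e^{\lambda_0t}Y\,dt\le KE_0^2 .
\end{equation}
By \eqref{Yequiv} and \eqref{rough}, the second bound implies
\begin{equation}\label{slowdecay}
\sup_{t\ge0}e^{\lambda_0t}\big(\|F\|_{m+1}^2+\eps^2\|q\|_m^2\big)
+\int_0^\infty e^{\lambda_0t}\big(\|F\|_{m+1}^2+\|q\|_m^2\big)\,dt\le KE_0^2 .
\end{equation}
Since $\|F\|_{m+1}\sim\|\nabla\phi\|_0+\|\rho-1\|_m$, this is \eqref{decay}
written in the slow variables. The first bound in \eqref{final} and
\eqref{close} give $|\rho-\rho^*|\le KE_0\eps$. Fix $C_0=\exp(CM^{2m+6})$ large
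enough for both estimates, and then take
\[
\delta_0:=\min\Big\{\Big(\frac{\eta}{4K_1}\Big)^{1/2},\ \frac{\rho_1}{2C_0}\Big\}.
\]
Now \eqref{bounds} follows from $\rho_1\le\rho^*\le\rho_2$. The three constants
have the stated size, and Theorem \ref{thm1} is proved. \qed

\section{Proof of Theorem \ref{thm2}}\label{s:thm2}

Recall that $D=\nabla(\phi-\phi^*)$ and $\dive D=\rho^*-\rho$. The terms of
\eqref{error} that concern the density and the field are therefore at most
$C\cR(\infty)\le KE_0^2\eps^2$. Only the two terms containing the momentum
remain. Write
\[
[f]_s^2:=\int_0^\infty e^{\lambda_0t}\|f(t)\|_s^2\,dt .
\]
Since $\lambda_0\eps^2\le\frac12$, every $g\in H^s$ satisfies
\begin{equation}\label{layer}
[e^{-t/\eps^2}g]_s\le\eps\|g\|_s .
\end{equation}

Let $y:=q-q^*-q_L$. By \eqref{Deq} and \eqref{layers},
\begin{equation}\label{yeq}
\eps^2\pt y+y=S-\eps^2\pt q^*,\qquad y|_{t=0}=-J(F_0).
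\end{equation}
We have $\|J(F_0)\|_{m-1}\le KE_0$ by \eqref{Jlip} and $J(0)=0$. From
\eqref{Jlip}, \eqref{rough} and \eqref{final},
\begin{equation}\label{S}
[J(F)-J(F^*)]_{m-1}+[S]_{m-1}\le K\big([D]_{m+1}+\eps[u]_m\big)\le KE_0\eps .
\end{equation}
Next, differentiating $q^*=J(F^*)$ gives
\[
\pt q^*=(a^2\Delta-1)\Q q^*+(\Q q^*)\dive F^*+F^*\dive q^*,
\]
so $\|\pt q^*\|_{m-2}\le K\|q^*\|_m$. Together with \eqref{DDest},
\eqref{slowdecay} and \eqref{layer}, this shows that
\begin{equation}\label{yrough}
[\pt q^*]_{m-2}+[y]_m\le KE_0 .
\end{equation}
In particular $y\in L^2_tH^m$ and $\pt y\in L^2_tH^{m-2}$, so we may test
\eqref{yeq} with $y$ in $H^{m-1}$. By \eqref{dual} and Young's inequality,
\[
\eps^2\frac{d}{dt}\|y\|_{m-1}^2+\|y\|_{m-1}^2
\le\|S\|_{m-1}^2+\eps^2\big(\|\pt q^*\|_{m-2}^2+\|y\|_m^2\big).
\]
Multiply by $e^{\lambda_0t}$ and integrate. Using $\lambda_0\eps^2\le\frac12$,
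\eqref{S} and \eqref{yrough}, we get
\[
\tfrac12[y]_{m-1}^2\le\eps^2\|J(F_0)\|_{m-1}^2+KE_0^2\eps^2\le KE_0^2\eps^2 .
\]
Finally,
\[
q+a^2\nabla\rho+\rho\nabla\phi-Z_L
=y-\big(J(F)-J(F^*)\big)+e^{-t/\eps^2}J(F_0).
\]
By the bound on $y$, \eqref{S} and \eqref{layer}, each term on the right has
$[\,\cdot\,]_{m-1}$ norm at most $KE_0\eps$. This proves \eqref{error}.

For fixed data, the condition $E_0\eps\le\delta_0$ holds for all small $\eps$,
and the norms of $q_L$ and $Z_L$ in $L^2(1,\infty;H^{m-1})$ are at most
$KE_0e^{-1/\eps^2}$. The convergence statements thus follow from
\eqref{error}. \qed

\end{document}
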